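\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Const}{C_\#}

\begin{document}

\title[A pole-free strip for contact Anosov flows]{A short proof of a pole-free strip\\ for contact Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giulietti, Liverani and Pollicott \cite[Theorem 1]{GLPe} on the Ruelle zeta function of a contact Anosov flow. All the cancellation comes from one application of Plancherel's theorem. The bunching hypothesis is not needed, and the homogeneity hypothesis is weakened.
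\end{abstract}
\maketitle

\section{The problem}

Let $\phi_t$ be a contact Anosov flow with topological entropy $h$, and let
\[
\zeta(z)=\prod_{c}\left(1-e^{-z\operatorname{per}(c)}\right)^{-1}
\]
be its Ruelle zeta function, the product being over prime closed orbits. According to \cite[Theorem 1]{GLPe}, which amends \cite[Theorem 2.4]{GLP}, $h$ is the only pole of $\zeta$ in some half-plane $\Re(z)\geq h-\tau_*$, provided that the flow is bunched and its stable Jacobian is homogeneous enough. The proof uses spaces of anisotropic currents, flat traces and the resolvent estimate of \cite[Section 7]{GLP}.

A second route to such results is the inductive cancellation scheme of Dolgopyat \cite{Do}. It was applied to zeta functions in \cite{PS}, and extended in \cite{TZ} to smooth mixing Anosov flows in dimension three. In higher dimension it was developed by Stoyanov \cite{St1,St2}, whose preprint \cite{St3} addresses all Gibbs measures of contact Anosov flows. The last two works require no homogeneity, but they rest on long arguments involving Pesin theory.

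The proof below takes neither route. We write one iterate of the symbolic transfer operator as a double sum, over the first and the second half of an orbit segment. Among the segments whose midpoint lies in a small ball the phase is bilinear, and a bilinear exponential sum is estimated by Plancherel's theorem.

The ingredients have known sources. The idea of gaining a power of $|\Im(z)|$ in a time of order $\ln|\Im(z)|$ goes back to \cite{Do}. Lemma \ref{lem:area}, and its use on balls slightly larger than $|\Im(z)|^{-1/2}$, follow \cite[Lemma B.7]{Li} and \cite[Section 7]{GLP}. Homogeneity serves to compare counting with volume, as it does in \cite{GLPe}. Lemma \ref{lem:sieve} is the double large sieve of Bombieri and Iwaniec \cite[Lemma 2.4]{BI}. It plays the part of an elementary fractal uncertainty principle, in the spirit of \cite{DZ,DJ}. All three lemmata are proved here, and no result of \cite{GLP,GLPe} is used.

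\section{Solution}

Let $M$ be a compact connected manifold of dimension $2d_s+1$. Let $\phi_t$ be a $\cC^r$ Anosov flow on $M$, $r>2$, with generator $X$, preserving a contact form $\alpha$.\footnote{ We only need $\alpha$ and $d\alpha$ to be $\cC^1$.} We keep the parameters of \cite{GLPe}. Thus $c_0,C_0,\lambda_\pm(t)>0$ satisfy
\[
c_0e^{\lambda_-(t)}\|v\|\leq\|D\phi_{-t}v\|\leq C_0e^{\lambda_+(t)}\|v\|\qquad (t>0,\ v\in E^s),
\]
and, for a fixed large $n_0$,
\[
\lambda_+=\sup_{t\geq n_0}\frac{\lambda_+(t)}{t}\;;\quad \lambda_-=\inf_{t\geq n_0}\frac{\lambda_-(t)}{t}\;;\quad \hat\varpi=\frac{2\lambda_-}{\lambda_+}\;;\quad\varpi'=\min\{1,\hat\varpi\}.
\]
The number $\vartheta>0$ is such that the stable Jacobian obeys
\begin{equation}\label{eq:homo}
\sup_M\ln J^s\phi_t-\inf_M\ln J^s\phi_t\leq\vartheta d_s\lambda_-(t)\qquad(t\geq n_0).
\end{equation}

\begin{thm}\label{thm:main}
If
\[
\vartheta<\frac{\varpi'}{2(1+\varpi')},
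\]
then, for some $\tau_*>0$, the function $\zeta$ is analytic on $\{z\in\bC:\Re(z)\geq h-\tau_*\}$ except for a simple pole at $z=h$.
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 1]{GLPe} are $\hat\varpi>\frac{\sqrt5-1}{2}$ and $\vartheta<\frac{(\varpi')^2+\varpi'-1}{2d_s(1+\varpi')}$. Since $\varpi'\leq1\leq d_s$, the second one alone implies ours.
\end{rem}

Choose $\beta\in(0,\varpi')$ with $\vartheta<\frac{\beta}{2(1+\beta)}$, that is, $\frac{1+\beta}{2+\beta}(1-\vartheta)>\frac12$. We can then fix $\gamma$ such that
\begin{equation}\label{eq:gamma}
\frac1{2+\beta}<\gamma<\frac12\;;\qquad(1-\gamma)(1-\vartheta)>\frac12 .
\end{equation}
The symbol $\Const$, and the constants implicit in $\cO$ and $\asymp$, depend only on the flow, on these parameters and on the coding fixed below.

We rely on four classical facts.

\medskip
\noindent{\bf (a) Contact geometry.} The flow is topologically mixing \cite[Theorem 18.3.6]{KH}. The form $\alpha$ vanishes on $E^s\oplus E^u$, and we normalise it so that $\alpha(X)=1$. The form $d\alpha$ has kernel $\bR X$, vanishes on $E^s\times E^s$ and on $E^u\times E^u$, and pairs $E^s$ with $E^u$ nondegenerately. For this pairing, $D\phi_t|_{E^u}$ is the adjoint of $D\phi_{-t}|_{E^s}$. Hence the two satisfy the same bounds up to constants, and $J^u\phi_t\cdot J^s\phi_t\asymp1$. Since $\beta<\varpi'$, the bundles $E^s$, $E^u$ are $\beta$-H\"older \cite{Ha}.\footnote{ Here is the reason, valid for $\cC^2$ flows. For a large fixed $t$, the map induced by $\phi_t$ on the $d_s$-planes in $\ker\alpha$ is $\cC^1$, and near $E^u$ it contracts the fibres by $q=\Const e^{-2\lambda_-t}$. The map $\phi_{-t}$ has Lipschitz constant $L=\Const e^{\lambda_+t}$. So the modulus of continuity $\kappa$ of $E^u$ satisfies $\kappa(\delta)\leq q\kappa(L\delta)+C_t\delta$ for small $\delta$. As $qL^\beta<1$, iteration gives $\kappa(\delta)=\cO(\delta^\beta)$. The case of $E^s$ is symmetric.}

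\medskip
\noindent{\bf (b) Coding} \cite{Bo}. There are finitely many arbitrarily small smooth discs $D_\iota$ transverse to the flow, a transitive two-sided subshift of finite type $(\Sigma,\sigma)$ on the symbols $\iota$, and H\"older maps $\pi:\Sigma\to\bigsqcup D_\iota$ and $R:\Sigma\to(0,\infty)$, such that
\[
\pi(x)\in D_{x_0}\;;\qquad\phi_{R(x)}\pi(x)=\pi(\sigma x).
\]
The local weak stable and weak unstable manifolds cut each disc into stable and unstable leaves, with $\beta$-H\"older tangent planes $e^s(p)$, $e^u(p)$. If $x,y$ have the same {\em future} $(x_j)_{j\geq0}$, then $\pi(x),\pi(y)$ are on the same stable leaf. If they have the same {\em past} $(x_j)_{j\leq0}$, then $\pi(x),\pi(y)$ are on the same unstable leaf. We identify $D_\iota$ with a ball in $\bR^{2d_s}$. The discs being small, $e^s$ and $e^u$ are nearly constant on each of them, and such pairs of points are joined in their leaf by almost straight arcs.

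By Sinai's lemma \cite[Proposition 1.2]{PP}, $R=\tau+g-g\circ\sigma$, where $\tau,g$ are H\"older and $\tau$ depends only on the future. Fix $\theta\in(0,1)$ such that $\pi,R,\tau,g$ vary by at most $\Const\theta^n$ on every cylinder $[x_{-n},\dots,x_n]$. For a function $f$ on the one-sided shift $\Sigma^+$, let $|f|_\theta$ be the least constant such that $f$ varies by at most $|f|_\theta\theta^n$ on every cylinder $[y_0,\dots,y_n]$, and set
\[
\cL_zf(y)=\sum_{\sigma y'=y}e^{-z\tau(y')}f(y').
\]

\medskip
\noindent{\bf (c) Gibbs measures} \cite{BR}. There are invariant probability measures $\mu,\nu$ on $\Sigma$ such that, for every $x$ and every cylinder $Z=[x_{-l},\dots,x_k]$,
\begin{equation}\label{eq:gibbs}
\mu(Z)\asymp e^{-ht}\;;\qquad\nu(Z)\asymp\frac1{J^u\phi_t(\pi(\sigma^{-l}x))}\;;\qquad\text{where } t=\sum_{j=-l}^{k-1}R(\sigma^jx).
\end{equation}
Moreover, $(x,s)\mapsto\phi_s\pi(x)$ sends the measure $\nu\times ds$ on $\{0\leq s<R(x)\}$ to a multiple of the contact volume.

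\medskip
\noindent{\bf (d) Continuation of $\zeta$} (\cite{Po}, \cite[Chapters 9 and 10]{PP}). For some $\tau_0>0$, the function $\zeta$ is meromorphic on $\Re(z)>h-\tau_0$. Its only pole in $\Re(z)\geq h$ is a simple one at $h$. If $z$ is a pole with $\Re(z)>h-\tau_0$, then $\cL_zf=f$ for some $f\neq0$ with $|f|_\theta<\infty$.

\medskip
Fact (d) holds for every mixing Anosov flow, and it allows poles to accumulate on the line $\Re(z)=h$ as $|\Im(z)|\to\infty$. We will exclude this by means of the following estimate. From now on $z=a+ib$ with $|a-h|\leq1$, and $\Lambda_n\doteq e^{n|a-h|\|\tau\|_\infty}$.

\begin{prop}\label{prop:main}
There exists $\delta>0$ with the following property. For each $|b|\geq2$ there is $n\leq\Const\ln|b|$ such that, for all $f$,
\[
\|\cL_z^{2n}f\|_\infty\leq\Const\Lambda_{2n}|b|^{-\delta}\left(\|f\|_\infty+|b|^{-1}|f|_\theta\right).
\]
\end{prop}

Its proof requires three lemmata. The first is the only place where \eqref{eq:homo} is used.

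\begin{lem}\label{lem:ball}
If $B\subset D_\iota$ is contained in a ball of radius $\ve$, then
\[
\mu(\pi^{-1}B)\leq\Const\ve^{2d_s(1-\vartheta)}.
\]
\end{lem}
\begin{proof}
We may assume $\ve\leq1$. By continuity there is $t\geq0$ such that $\sup_M\|D\phi_t|_{E^s}\|=\ve$. Then $e^{\lambda_-(t)}\leq\Const\ve^{-1}$, so \eqref{eq:homo} and (a) give
\begin{equation}\label{eq:jac}
\sup_MJ^u\phi_t\leq\Const\ve^{-\vartheta d_s}\inf_MJ^u\phi_t .
\end{equation}
(For $t<n_0$ this is trivial.) Given $x\in\Sigma$, let $k,l\geq1$ be the least integers such that
\[
\sum_{j=0}^{k-1}R\circ\sigma^j\geq t\ \text{ on }[x_0,\dots,x_k]\;;\qquad\sum_{j=-l}^{-1}R\circ\sigma^j\geq t\ \text{ on }[x_{-l},\dots,x_0].
\]
The cylinders $Z=[x_{-l},\dots,x_k]$ so obtained form a partition of $\Sigma$, into $N$ pieces say. Since $R$ is H\"older, both sums equal $t+\cO(1)$ on $Z$. By \eqref{eq:gibbs} and \eqref{eq:jac}, the numbers $\mu(Z)$ agree up to a factor $\Const$, and the numbers $\nu(Z)$ agree up to a factor $\Const\ve^{-2\vartheta d_s}$. Each family adds up to one, hence
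\begin{equation}\label{eq:compare}
\mu(Z)\leq\Const N^{-1}\leq\Const\ve^{-2\vartheta d_s}\nu(Z).
\end{equation}

Next, if $x,y\in Z$ have the same future, then $\pi(\sigma^{-l}x)$ and $\pi(\sigma^{-l}y)$ are on one stable leaf. The flow takes them to $\pi(x)$ and $\pi(y)$ in time $t+\cO(1)$, so $|\pi(x)-\pi(y)|\leq\Const\ve$. By symmetry the same is true if $x,y\in Z$ have the same past. Combining the past of one point of $Z$ with the future of another, we obtain $\operatorname{diam}\pi(Z)\leq\Const\ve$.

Thus the cylinders meeting $\pi^{-1}B$ lie in $\pi^{-1}B'$, where $B'\subset D_\iota$ has diameter at most $\Const\ve$. By (c),
\[
\nu(\pi^{-1}B')\leq\Const\operatorname{vol}\Big(\bigcup_{0\leq s\leq\max R}\phi_sB'\Big)\leq\Const\ve^{2d_s},
\]
and it remains to sum \eqref{eq:compare} over those cylinders.
\end{proof}

The second lemma identifies the phase. Take two pasts and two futures, all with the same zeroth symbol. For $k,l\in\{0,1\}$, let $x^{kl}\in\Sigma$ have the $k$-th past and the $l$-th future, and let $p^{kl}=\pi(x^{kl})$. These four points are the vertices of a quadrilateral with stable sides $p^{00}p^{10}$, $p^{01}p^{11}$ and unstable sides $p^{00}p^{01}$, $p^{10}p^{11}$. The two directions are uniformly transverse, so each diagonal is comparable to the sum of two adjacent sides. In particular,
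\begin{equation}\label{eq:product}
|p^{11}-p^{00}|\asymp|p^{10}-p^{00}|+|p^{01}-p^{00}|.
\end{equation}
Let $s$ be the first component of $p^{10}-p^{00}$, and $u$ the second component of $p^{01}-p^{00}$, in the splitting $e^s(p^{00})\oplus e^u(p^{00})$. Let $\omega$ be the value of $d\alpha$ at $p^{00}$. Finally, set
\[
\square F=F(x^{11})-F(x^{10})-F(x^{01})+F(x^{00})\;;\qquad T_n=\sum_{j=-n}^{n-1}\tau\circ\sigma^j .
\]

\begin{lem}\label{lem:area}
If $|p^{10}-p^{00}|$ and $|p^{01}-p^{00}|$ are at most $\rho$, then, for all $n\geq1$,
\[
p^{11}=p^{00}+s+u+\cO(\rho^{1+\beta})\;;\qquad\square T_n=\omega(s,u)+\cO(\rho^{2+\beta}+\theta^n).
\]
\end{lem}
\begin{proof}
Put the origin at $p^{00}$ and write points as $q=q^s+q^u\in e^s(0)\oplus e^u(0)$. Let $\Gamma$ be the loop $p^{00}\to p^{01}\to p^{11}\to p^{10}\to p^{00}$ along the sides. By \eqref{eq:product} its length is $\cO(\rho)$, so on $\Gamma$ the planes $e^s,e^u$ are within $\cO(\rho^\beta)$ of $e^s(0),e^u(0)$. Hence the total variation of $q^u$ on a stable side, and of $q^s$ on an unstable side, is $\cO(\rho^{1+\beta})$. This proves the first formula.

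Both $e^s(0)$ and $e^u(0)$ are isotropic, so $\omega(q^u,dq^s)$ is a primitive of the constant form $\omega$. The cone over $\Gamma$ with vertex $0$ has area $\cO(\rho^2)$, and on it $d\alpha=\omega+\cO(\rho)$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int_\Gamma\alpha=\int_\Gamma\omega(q^u,dq^s)+\cO(\rho^3)=\omega(u,s)+\cO(\rho^{2+\beta}).
\end{equation}
Indeed, on the side $p^{01}\to p^{11}$ we have $q^u=u+\cO(\rho^{1+\beta})$, while $q^s$ increases by $s+\cO(\rho^{1+\beta})$. Each of the other three sides contributes $\cO(\rho^{2+\beta})$.

We now compute the same integral dynamically. On a local weak stable manifold, $\alpha$ is the differential of the flow time measured from a strong stable leaf. If $x,y$ have the same future, then following the two orbits through their returns shows that $\phi_t\pi(y)$ is on the local strong stable leaf of $\pi(x)$ for $t=\sum_{j\geq0}[R(\sigma^jy)-R(\sigma^jx)]$. With the symmetric argument for the past, this gives
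\[
\int_{\pi(x)}^{\pi(y)}\alpha=
\begin{cases}
-\sum_{j\geq0}[R(\sigma^jy)-R(\sigma^jx)]&\text{along a stable side,}\\[2pt]
\phantom{-}\sum_{j<0}[R(\sigma^jy)-R(\sigma^jx)]&\text{along an unstable side.}
\end{cases}
\]
Adding the four sides, $\int_\Gamma\alpha=-\sum_{j\in\bZ}\square(R\circ\sigma^j)$. For $F\in\{R,\tau,g\}$ we have $\square(F\circ\sigma^j)=\cO(\theta^{|j|})$, as one sees by pairing the points with the same future if $j\geq0$, and those with the same past if $j<0$. So the contribution of $g-g\circ\sigma$ telescopes to zero, and
\[
-\int_\Gamma\alpha=\sum_{j\in\bZ}\square(\tau\circ\sigma^j)=\square T_n+\cO(\theta^n).
\]
Together with \eqref{eq:stokes}, this is the second formula.
\end{proof}

The third lemma provides the cancellation.

\begin{lem}\label{lem:sieve}
Let $(s_w)$, $(u_v)$ be finite families in the ball of radius $\rho$ about $0\in\bR^{d_s}$. Assume $|b|\rho^2\geq1$ and set $\ve=(|b|\rho)^{-1}$. Then, for all $A_w,B_v\in\bC$,
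\[
\Big|\sum_{w,v}A_wB_ve^{ibs_w\cdot u_v}\Big|^2\leq\Const(|b|\rho^2)^{d_s}\sum_{|s_w-s_{w'}|\leq\ve}|A_wA_{w'}|\sum_{|u_v-u_{v'}|\leq\ve}|B_vB_{v'}|.
\]
\end{lem}
\begin{proof}
Let $\psi$ be the uniform probability density on the ball $|y|\leq\ve/2$. Its Fourier transform $\hat\psi(\xi)=\int\psi(y)e^{i\xi\cdot y}dy$ is real, and $\hat\psi(by)\geq\cos1>\frac12$ for $|y|\leq2\rho$. Define
\[
F=\sum_w\frac{A_w}{\hat\psi(bs_w)}\psi(\cdot-s_w)\;;\qquad G=\sum_vB_v\psi(\cdot-u_v).
\]
Since $\ve\leq\rho$, the function $G$ is supported in $|y|\leq2\rho$. Expanding both sums, we find
\[
\sum_{w,v}A_wB_ve^{ibs_w\cdot u_v}=\int_{|y|\leq2\rho}\frac{\hat F(by)}{\hat\psi(by)}G(y)\,dy.
\]
By Cauchy--Schwarz and Plancherel, the square of the modulus of this integral is at most $\Const|b|^{-d_s}\|F\|_2^2\|G\|_2^2$. Now $\int\psi(y-u)\psi(y-u')dy$ is at most $\Const\ve^{-d_s}$, and it vanishes if $|u-u'|>\ve$. The lemma follows, since $|b|^{-1}\ve^{-2}=|b|\rho^2$.
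\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:main}]
Normalise $f$ so that $\|f\|_\infty+|b|^{-1}|f|_\theta=1$, and set
\[
\rho=|b|^{-\gamma}\;;\qquad\ve=(|b|\rho)^{-1}\;;\qquad\cE=|b|\rho^{2+\beta}.
\]
By \eqref{eq:gamma}, $|b|\rho^2\geq1\geq\cE$, whence $\rho^\beta\leq\cE$ and $\rho^{1+\beta}\leq\ve$. Let $n$ be the least integer with $\theta^n\leq\rho^{2+\beta}$, and write $\Lambda=\Lambda_{2n}$.

\smallskip
{\em The double sum.} Fix $y\in\Sigma^+$ and a symbol $\iota$. Let $W$ be the set of admissible words of length $n$ that can precede $\iota$, and $V$ the set of points of $\sigma^{-n}y$ that begin with $\iota$. The points of $\sigma^{-2n}y$ with $\iota$ in position $n$ are exactly the concatenations $wv$, with $(w,v)\in W\times V$. Extend each $w$ to the left once and for all, and let $x(w,v)\in\Sigma$ be the resulting sequence, with $v$ starting in position $0$. Put $P=\pi\circ x$ and $T=T_n\circ x$. Then $\cL_z^{2n}f(y)$ is the sum, over the finitely many $\iota$, of
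\[
S=\sum_{W\times V}e^{-zT(w,v)}f(wv).
\]
Let $m$ be the measure on $W\times V$ with masses $m(w,v)=e^{-aT(w,v)}$. By \eqref{eq:gibbs}, $m(w,v)\leq\Const\Lambda\mu(Z)$, where $Z$ is the cylinder $[x_{-n},\dots,x_n]$ containing $x(w,v)$. These cylinders are disjoint, and $\operatorname{diam}\pi(Z)\leq\Const\theta^n\leq\Const\ve$. So, by Lemma \ref{lem:ball}, for every $p\in D_\iota$,
\begin{equation}\label{eq:mass}
m(W\times V)\leq\Const\Lambda\;;\qquad m\{|P-p|\leq\Const\ve\}\leq\Const\Lambda\ve^{2d_s(1-\vartheta)}.
\end{equation}

{\em Localisation.} Fix $\chi\in\cC_c^\infty(\bR^{2d_s})$ with $\sum_{k\in\bZ^{2d_s}}\chi(\cdot-k)=1$, and let $\chi_k(q)=\chi(\rho^{-1}q-k)$. Then $S=\sum_kS_k$, where $S_k$ is the sum $S$ with the extra factor $\chi_k(P(w,v))$. We keep only the indices $k$ for which $\chi_k\circ P\not\equiv0$. There are at most $\Const\rho^{-2d_s}$ of them. For each one, choose a point $p=P(w_0,v_0)$ with $\chi_k(p)\neq0$, and define
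\[
W_k=\{w:|P(w,v_0)-p|\leq C_1\rho\}\;;\qquad V_k=\{v:|P(w_0,v)-p|\leq C_1\rho\}.
\]
By \eqref{eq:product}, if the constant $C_1$ is large enough, then $\chi_k\circ P$ vanishes outside $W_k\times V_k$. Again by \eqref{eq:product}, $|P-p|\leq\Const\rho$ on $W_k\times V_k$. Hence these products have bounded overlap, and their masses $M_k\doteq m(W_k\times V_k)$ satisfy
\begin{equation}\label{eq:Mk}
\sum_kM_k\leq\Const\Lambda\;;\qquad\sum_kM_k^{1/2}\leq\Const\rho^{-d_s}\Lambda^{1/2},
\end{equation}
the second inequality by Cauchy--Schwarz.

\smallskip
{\em Separation of variables.} Fix $k$, and apply Lemma \ref{lem:area} to the pasts given by $w_0,w$ and the futures $v_0,v$. We obtain vectors $s_w\in e^s(p)$ and $u_v\in e^u(p)$, of length $\cO(\rho)$, such that on $W_k\times V_k$
\begin{equation}\label{eq:linear}
\begin{split}
P(w,v)&=p+s_w+u_v+\cO(\rho^{1+\beta}),\\
T(w,v)&=T(w,v_0)+T(w_0,v)-T(w_0,v_0)+\omega(s_w,u_v)+\cO(\rho^{2+\beta}).
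\end{split}
\end{equation}
Set $A_w=e^{-zT(w,v_0)}f(wv_0)$ and $B_v=e^{-z[T(w_0,v)-T(w_0,v_0)]}$. Then \eqref{eq:linear} gives $|A_wB_v|\leq\Const m(w,v)$ and
\begin{equation}\label{eq:Sk}
S_k=\sum_{W_k\times V_k}\chi_k(p+s_w+u_v)A_wB_ve^{-ib\omega(s_w,u_v)}+\cO(\cE M_k).
\end{equation}
Indeed, relative to $m(w,v)$, the error is $\cO(\rho^\beta)$ in the cutoff, $\cO(|b|\theta^n)$ in replacing $f(wv)$ by $f(wv_0)$, and $\cO(\rho^2+|b|\rho^{2+\beta})$ in the exponential. All of these are $\cO(\cE)$. By Fourier inversion,
\[
\chi_k(p+s+u)=\int c(\xi)\,e^{i\xi\cdot s/\rho}\,e^{i\xi\cdot u/\rho}\,d\xi\qquad\text{with }\|c\|_{L^1}\leq\Const .
\]
For each $\xi$ the two exponentials can be absorbed in $A_w$ and $B_v$, without changing their moduli.

\smallskip
{\em Cancellation.} By (a), there are linear coordinates on $e^s(p)$ and $e^u(p)$, of uniformly bounded distortion, in which $-\omega$ is the scalar product. So Lemma \ref{lem:sieve} applies, with radius $\Const\rho$. By \eqref{eq:linear}, and since $\rho^{1+\beta}\leq\ve$, every term on its right hand side has $|P(w,v)-P(w',v')|\leq\Const\ve$. It is also bounded by $\Const m(w,v)m(w',v')$. Summing first over $(w',v')$ with the help of \eqref{eq:mass}, and then over $(w,v)$, we deduce from \eqref{eq:Sk} that
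\[
|S_k|\leq\Const\left[(|b|\rho^2)^{d_s}M_k\Lambda\ve^{2d_s(1-\vartheta)}\right]^{1/2}+\Const\cE M_k .
\]
Finally, by \eqref{eq:Mk},
\[
\begin{split}
|S|&\leq\Const\Lambda\left(|b|^{d_s/2}\ve^{d_s(1-\vartheta)}+\cE\right)\\
&=\Const\Lambda\left(|b|^{-d_s[(1-\gamma)(1-\vartheta)-\frac12]}+|b|^{1-\gamma(2+\beta)}\right).
\end{split}
\]
Both exponents are negative by \eqref{eq:gamma}.
\end{proof}

It remains to apply the proposition to an eigenfunction.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\tau_1<\min\{1,\tau_0\}$ be a small positive number, to be chosen. Let $z=a+ib$ be a pole of $\zeta$ with $h-\tau_1\leq a\leq h$ and $|b|\geq2$. By (d), there is $f$ with $\cL_zf=f$, $\|f\|_\infty=1$ and $|f|_\theta<\infty$.

We first bound $|f|_\theta$. Let $y,y'\in\Sigma^+$ agree in positions $0,\dots,j$. Their preimages $wy,wy'$ under $\sigma^q$ agree in positions $0,\dots,j+q$, and the corresponding Birkhoff sums of $\tau$, of length $q$, differ by $\cO(\theta^j)$. Also $\|\cL_a^q1\|_\infty\leq\Const\Lambda_q$ by \eqref{eq:gibbs}. Comparing the two sums term by term yields the usual Lasota--Yorke inequality
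\[
|f|_\theta=|\cL_z^qf|_\theta\leq C_2\Lambda_q\left(\theta^q|f|_\theta+|b|\right),
\]
with $C_2$ independent of $q$ and $z$. Fix $q$ with $C_2\theta^q\leq\frac14$, and take $\tau_1$ so small that $\Lambda_q\leq2$. Then $|f|_\theta\leq4C_2|b|$.

In Proposition \ref{prop:main} we have $n\leq\Const\ln|b|$. So, decreasing $\tau_1$ independently of $b$, we can ensure that $\Lambda_{2n}\leq|b|^{\delta/2}$. Therefore
\[
1=\|\cL_z^{2n}f\|_\infty\leq\Const|b|^{-\delta/2},
\]
and $|b|$ is bounded. Thus the poles in $\Re(z)\geq h-\tau_1$ lie in a compact set, and they are finite in number. By (d), all of them but $h$ have real part less than $h$. Any sufficiently small $\tau_*$ is then as required.
\end{proof}

\end{document}
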